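\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\euc}{g_{euc}}

\title[A short proof of epsilon regularity]{A short proof of epsilon regularity under scalar curvature, entropy and volume bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neumayer proved that almost-Euclidean bounds on scalar curvature, Perelman entropy and the volumes of balls make unit balls bi-H\"older and bi-$W^{1,p}$ close to Euclidean ones. Her proof depends on the decomposition theorem of Lee, Naber and Neumayer. We give a short proof from standard facts about the Ricci flow. The decomposition theorem is replaced by one application of the divergence theorem and one of the Cauchy--Schwarz inequality, which together show that the time integral of the Ricci curvature is exponentially integrable in space.
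\end{abstract}

\maketitle

\section{Introduction}

When the Ricci curvature is almost nonnegative, a geodesic ball of almost Euclidean volume is Gromov--Hausdorff close to a Euclidean ball. This is the epsilon regularity theorem of Cheeger and Colding \cite{Col97,CC97}. Nothing so strong holds for the scalar curvature $R_g$. Lee, Naber and Neumayer \cite{LNN23} constructed manifolds on which $R_g$ and the Perelman entropy $\nu(g,2)$, recalled in section~\ref{sec:prelim}, are both almost nonnegative and yet distances degenerate. Neumayer \cite[Theorem 1.3]{Neu22} then showed that an upper bound on the volumes of balls rules this out. The purpose of this note is to give a simpler proof of her theorem.

We write $D_r\subset\R^n$ for the open ball of radius $r$ about the origin, and $\omega_n$ for the volume of $D_1$.

\begin{theorem}[Neumayer]\label{thm:main}
Given $n\ge2$, $\e>0$, $\alpha\in(0,1)$ and $p\ge1$, there is $\delta=\delta(n,\e,\alpha,p)>0$ with the following property. Suppose $(M^n,g)$ is complete, has bounded curvature, and satisfies
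\begin{equation}\label{eq:hyp}
R_g\ge-\delta,\qquad \nu(g,2)\ge-\delta,
\end{equation}
as well as
\begin{equation}\label{eq:hypvol}
\vol_g(B_g(x,r))\le(1+\delta)\,\omega_nr^n\qquad\text{for all }x\in M,\ r\in(0,2].
\end{equation}
Then each ball $B_g(x,1)$ admits a smooth diffeomorphism $\psi$ onto an open set $U$, with $\psi(x)=0$ and $D_{1-\e}\subset U\subset D_{1+\e}$, such that
\begin{equation}\label{eq:holder}
(1-\e)\min\{d,d^{1/\alpha}\}\le|\psi(y)-\psi(z)|\le(1+\e)\max\{d,d^{\alpha}\},\qquad d=d_g(y,z),
\end{equation}
for all $y,z\in B_g(x,1)$, and
\begin{equation}\label{eq:w1p}
\fint_U\big|(\psi^{-1})^*g-\euc\big|^p\,dy\le\e,\qquad
\fint_{B_g(x,1)}\big|\psi^*\euc-g\big|^p\,d\vol_g\le\e .
\end{equation}
\end{theorem}

The tensor norms in \eqref{eq:w1p} may be taken with respect to either of the two metrics being compared.

As in \cite{Neu22}, we run the Ricci flow $g(t)$ from $g$ and let $\psi$ be an almost isometric chart for $g(1)$. The difficulty is to compare $g(0)$ with $g(1)$, because the available curvature bound $\lambda/t$, with $\lambda$ small, is not integrable in time. In \cite{Neu22} this comparison rests on the decomposition theorem \cite[Theorem 5.1]{LNN23}. There, an integral bound for the Ricci curvature is derived from heat kernel estimates. It is then used in an iterated covering argument, which splits a ball into countably many pieces of geometrically decaying volume, with the two metrics comparable on each piece. The estimates \eqref{eq:w1p} are obtained by summing over the pieces, and the decomposition also supplies a volume comparison used in the proof of \eqref{eq:holder}.

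We use neither a decomposition nor heat kernel bounds, and we prove \eqref{eq:w1p} at a single scale. The point is that $\lambda/t$ fails to be integrable only by a logarithm. Cutting the time interval at a suitable point therefore gives the pointwise bound
\[
\int_0^1|\Ric|\,dt\le 2\lambda+8\lambda\log\frac1\lambda+4\lambda\log(1+F),
\qquad\text{where } F=\int_0^1t^{3/4}|\Ric|^2\,dt .
\]
Thus a bound for $F$ in $L^1$ already controls the distortion of the metric in $L^q$, for $q$ as large as $1/(4\lambda)$. Such a bound follows by integrating the evolution equation of the scalar curvature over a fixed coordinate ball. For \eqref{eq:holder}, it is enough to compare the volumes of three balls.

Several ingredients are due to others. The smoothing statement, Proposition~\ref{prop:flow}, is a known form of pseudolocality; see \cite[Theorem 3.2]{LNN23} and \cite[Theorem 1.2]{Wan20}. We include its proof, which is the usual blow-up argument in the spirit of \cite{Per02,HN14}. The principle behind the distance estimate, that distances cannot grow much if volumes do not, comes from Tian and Wang \cite{TW15} and Wang \cite[Section 5]{Wan20}. Our Proposition~\ref{prop:dist} is a condensed version of its use in \cite[Section 3]{Neu22}. The idea of extracting a time-weighted integral bound for $\Ric$ from the evolution of $R$ appears in \cite{LNN23}, and splitting an integral at a scale depending on the point is familiar from Hedberg's inequality \cite{Hed72}. Our contribution is the direct route to \eqref{eq:w1p} in section~\ref{ss:exp}.

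We add three comments.
\begin{enumerate}
\item In \cite{Neu22}, the estimate \eqref{eq:holder} is printed without the minimum and maximum. For $d\le1$ the two versions are identical. For $d>1$ the printed version needs a correction even on $\R^n$: with $\alpha=1/2$ and $\e=1/10$, its lower bound approaches $3.6$ as $d\to2$, whereas $\operatorname{diam}U\le2.2$. In this range \eqref{eq:holder} is a $(1\pm\e)$ bi-Lipschitz bound. Applied with a smaller $\e$, it gives the printed version for all pairs of points whenever $(1-\e)2^{1/\alpha}<2<(1+\e)2^\alpha$.

\item The bound \eqref{eq:hypvol} is used only in Proposition~\ref{prop:dist}. Under \eqref{eq:hyp} alone, Step 3 of section~\ref{ss:conclusion} applies with $D_1$ in place of $U$. This reproves the $L^p$ estimates for the metric coefficients in \cite[Theorem 1.11]{LNN23}.

\item The only results we quote are the general facts (F1)--(F5) below. We do not revisit the separate theorem on limit spaces in \cite{Neu22}.
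\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, and $C$ denotes a constant that depends only on $n$ and may change from line to line. For $\tau>0$ and $w\in C_c^\infty(M)$, let
\[
\W(g,w,\tau)=\int_M\Big\{\tau\big(4|\nabla w|^2+R_gw^2\big)-w^2\log w^2\Big\}\,d\vol_g-n-\frac n2\log(4\pi\tau).
\]
Perelman's entropies are
\[
\mu(g,\tau)=\inf\Big\{\W(g,w,\tau):\int_Mw^2\,d\vol_g=1\Big\},\qquad
\nu(g,\tau)=\inf_{0<s<\tau}\mu(g,s).
\]
The substitution $w^2=(4\pi\tau)^{-n/2}e^{-f}$ and a routine approximation identify these with the definitions in \cite{Per02,Neu22}. Note that $\mu(cg,c\tau)=\mu(g,\tau)$ for $c>0$.

By a Ricci flow we mean a complete solution of $\partial_tg=-2\Ric$ whose curvature is bounded on compact time intervals. We write $d_t$, $B_t$ and $\vol_t$ for the distance, balls and volume of $g(t)$. Along the flow,
\begin{equation}\label{eq:evol}
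\partial_tR=\Delta R+2|\Ric|^2,\qquad \partial_t\,d\vol_t=-R\,d\vol_t .
\end{equation}
We use the following standard facts.

\begin{enumerate}
\item[(F1)] \emph{Existence and derivative estimates} \cite{Shi89,CZ06,CLN06}. A complete metric with $|\Rm|\le K$ is the initial value of a unique Ricci flow. The flow satisfies $|\Rm|\le2K$ up to time $c(n)/K$, and it can be continued as long as its curvature stays bounded. If $|\Rm|\le2$ on a time interval of length $1/2$, then $|\nabla^k\Rm|\le C(n,k)$ at the end of that interval.

\item[(F2)] \emph{Monotonicity} \cite[Section 3]{Per02}. Along a Ricci flow, $\mu(g(t),\tau)\ge\mu(g(0),\tau+t)$. For noncompact $M$, see \cite[Section 7]{CTY11} and \cite[Section 5]{Wan18}, or \cite{HP26} for a more general statement.

\item[(F3)] \emph{Compactness.} Suppose complete pointed manifolds $(M_i^n,h_i,x_i)$ satisfy $\nu(h_i,1)\ge-1$ and $|\nabla^k\Rm|\le C_k$ for all $k\ge0$. Then their injectivity radii are uniformly bounded below \cite[Section 4]{Per02}, \cite{CGT82}. Hence a subsequence converges in the smooth pointed Cheeger--Gromov sense to a complete manifold \cite{Ham95a}.

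\item[(F4)] \emph{Rigidity} \cite[Proposition 4.9]{Wan18}. If $(N^n,h)$ is complete with bounded curvature and $\nu(h,\tau)\ge0$ for some $\tau>0$, then $(N,h)$ is isometric to $\R^n$. This comes from the equality case in Perelman's monotonicity formula.

\item[(F5)] \emph{Shrinking of distances} \cite[Section 17]{Ham95b}, \cite[Lemma 8.3]{Per02}. There is $C_0=C_0(n)$ such that a Ricci flow on $[0,1]$ with $|\Ric|\le\lambda/t$ satisfies
\begin{equation}\label{eq:hamilton}
d_0(y,z)\le d_t(y,z)+C_0\sqrt{\lambda t}\qquad\text{for all }y,z\in M,\ t\in[0,1].
\end{equation}
\end{enumerate}

The entropy hypothesis enters only through the next proposition.

\begin{proposition}\label{prop:flow}
For each $\lambda\in(0,\frac1{8n}]$ there is $\delta=\delta(n,\lambda)\in(0,\lambda]$ such that the following holds. If $(M^n,g)$ is complete with bounded curvature and $\nu(g,2)\ge-\delta$, then the Ricci flow with $g(0)=g$ exists on $[0,1]$. Moreover, at every $(x,t)\in M\times(0,1]$ we have
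\begin{equation}\label{eq:curv}
t|\Rm|+t|\Ric|+t^{3/2}|\nabla R|\le\lambda,
\end{equation}
and there is a smooth embedding $\phi:D_{5\sqrt t}\to M$ with
\begin{equation}\label{eq:chart}
\phi(0)=x,\qquad e^{-2\lambda}\euc\le\phi^*g(t)\le e^{2\lambda}\euc .
\end{equation}
\end{proposition}

\begin{proof}
We first claim that, for $\delta$ small, \eqref{eq:curv} and \eqref{eq:chart} hold at any time $t\le1$ such that the flow exists on $[0,t]$ and satisfies $|\Rm|\le1/s$ at all times $s\in(0,t]$.

If not, there are such flows $g_i$, with $\nu(g_i(0),2)\ge-\delta_i$ and $\delta_i\to0$, for which the conclusion fails at some $(x_i,t_i)$. Put $h_i=t_i^{-1}g_i(t_i)$. For $\tau\in(0,1)$, scaling and (F2) give
\[
\mu(h_i,\tau)\ge\mu\big(g_i(0),(1+\tau)t_i\big)\ge-\delta_i .
\]
By (F1), the curvature of $h_i$ and each of its derivatives are bounded uniformly in $i$. By (F3), a subsequence of $(M_i,h_i,x_i)$ converges smoothly to a complete manifold $(N,h,x_\infty)$ with bounded curvature. A compactly supported test function on $N$ can be transplanted to $M_i$ and renormalized, and the values of $\W$ then converge. Hence $\nu(h,1)\ge0$, and $(N,h)=\R^n$ by (F4). Smooth convergence to $\R^n$ gives \eqref{eq:curv} and \eqref{eq:chart} at $(x_i,t_i)$ for large $i$. This contradiction proves the claim.

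Now let $T$ be the supremum of the times $t\le1$ described in the claim. By (F1), $T>0$ and $T$ is itself such a time. The claim gives $|\Rm|\le1/(4T)$ at time $T$, so by (F1) the flow continues a little beyond $T$ with $|\Rm|\le1/(2T)$. This is incompatible with the definition of $T$ unless $T=1$.
\end{proof}

We record some immediate consequences, assuming now that $R_g\ge-\delta$ as well. By \eqref{eq:evol} and the maximum principle,
\begin{equation}\label{eq:scalar}
R_{g(t)}\ge-\delta,\qquad d\vol_t\le e^{\delta}\,d\vol_s\qquad\text{for }0\le s\le t\le1 .
\end{equation}
For each tangent vector $v\ne0$ we have $|\partial_t\log g(t)(v,v)|\le2|\Ric|\le2\lambda/t$. Therefore
\begin{equation}\label{eq:power}
t^{2\lambda}g(t)\le g(1)\le t^{-2\lambda}g(t)\qquad\text{for }0<t\le1 .
\end{equation}

Next let $\phi$ be as in \eqref{eq:chart} and let $0<r\le4\sqrt t$. A curve that starts at $x$ and leaves $\phi(D_r)$ has $g(t)$-length at least $e^{-\lambda}r$. Hence
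\begin{equation}\label{eq:balls}
B_t(x,e^{-\lambda}r)\subset\phi(D_r)\subset B_t(x,e^{\lambda}r).
\end{equation}
In particular $B_t(x,r)$ contains $\phi(D_{e^{-\lambda}r})$, so
\begin{equation}\label{eq:vollower}
\vol_t(B_t(x,r))\ge e^{-2n\lambda}\omega_nr^n .
\end{equation}
Finally, a curve that joins two points of $\phi(D_{2\sqrt t})$ and leaves $\phi(D_{4\sqrt t})$ has length at least $4e^{-\lambda}\sqrt t$. Together with \eqref{eq:chart}, this gives
\begin{equation}\label{eq:bilip}
e^{-\lambda}|a-b|\le d_t(\phi(a),\phi(b))\le e^{\lambda}|a-b|\qquad\text{for }a,b\in D_{2\sqrt t}.
\end{equation}

\section{Epsilon regularity}

Throughout this section $\lambda\in(0,\frac1{8n}]$, and $\delta=\delta(n,\lambda)\le\lambda$ is given by Proposition~\ref{prop:flow}. The manifold $(M,g)$ satisfies the hypotheses of Theorem~\ref{thm:main} with this $\delta$, and $g(t)$ is its Ricci flow. It remains only to choose $\lambda$.

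The theorem will follow from two estimates. The first says that $d_0$ and $d_t$ nearly agree at scale $\sqrt t$.

\begin{proposition}\label{prop:dist}
Let $\eta\in(0,1)$. If $\lambda$ is small enough in terms of $n$ and $\eta$, then
\[
|d_t(y,z)-d_0(y,z)|\le\eta\sqrt t\qquad\text{whenever }t\in(0,1]\text{ and }d_0(y,z)\le2\sqrt t .
\]
\end{proposition}

The second compares the metric tensors. Fix $x\in M$, and use the chart $\phi$ of \eqref{eq:chart} at $(x,1)$ to identify $D_5$ with a subset of $M$. Define
\[
u(y)=\lambda+\int_0^1|\Ric|(y,t)\,dt .
\]
Integrating $|\partial_t\log g(t)(v,v)|\le2|\Ric|$ over $[0,1]$ and using \eqref{eq:chart}, we get
\begin{equation}\label{eq:u}
e^{-2u}\euc\le g\le e^{2u}\euc\qquad\text{on }D_5 .
\end{equation}

\begin{proposition}\label{prop:exp}
The function $u$ satisfies
\[
\fint_{D_2}\exp\Big(\frac{u}{4\lambda}\Big)\,dy\le\frac{C}{\lambda^{2}} .
\]
\end{proposition}

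We prove the two propositions in sections~\ref{ss:dist} and~\ref{ss:exp}, and deduce Theorem~\ref{thm:main} in section~\ref{ss:conclusion}.

\subsection{Distance estimate}\label{ss:dist}
If two points drift apart under the flow, then one ball for $g(0)$ contains two disjoint balls for $g(t)$, and their total volume is more than \eqref{eq:hypvol} allows.

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
Put $a=\eta/4$ and $\sigma=C_0\sqrt\lambda$, and take $\lambda$ so small that $\sigma\le a$. The inequality $d_t\ge d_0-\eta\sqrt t$ follows from \eqref{eq:hamilton}. For the opposite inequality we may bisect a minimizing $g(0)$-geodesic, so it suffices to show that
\[
d_0(y,z)=\rho\sqrt t\ \text{ with }\rho\in[0,1]\qquad\text{implies}\qquad d_t(y,z)\le(\rho+2a)\sqrt t .
\]
Suppose this fails. Then the balls $B_t\big(y,(\rho+a)\sqrt t\big)$ and $B_t\big(z,a\sqrt t\big)$ are disjoint. By \eqref{eq:hamilton}, both lie in $B_0\big(y,(\rho+a+\sigma)\sqrt t\big)$, whose radius is less than $2$. We bound the $g(t)$-volumes of the first two balls from below by \eqref{eq:vollower}, and that of the third from above by \eqref{eq:scalar} and \eqref{eq:hypvol}. After division by $\omega_nt^{n/2}$, this gives
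\[
e^{-2n\lambda}\big((\rho+a)^n+a^n\big)\le e^{\delta}(1+\delta)(\rho+a+\sigma)^n .
\]
As $\lambda\to0$, also $\delta,\sigma\to0$, and the left side minus the right side tends to $a^n>0$ uniformly in $\rho\in[0,1]$. So the inequality is false once $\lambda$ is small in terms of $n$ and $\eta$.
\end{proof}

\subsection{Exponential integrability}\label{ss:exp}
The weight $t^{3/4}$ below is chosen so that its exponent lies strictly between $1/2$ and $1$. The first inequality makes a boundary term integrable in time, and the second is needed for the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $F(y)=\int_0^1t^{3/4}|\Ric|^2(y,t)\,dt$.

\smallskip
\noindent\emph{Step 1: $F$ is bounded in $L^1(D_2)$.}
Consider
\[
I(t)=\int_{D_2}(R+\delta)\,d\vol_t ,
\]
whose integrand is nonnegative by \eqref{eq:scalar}. By \eqref{eq:evol} and the divergence theorem,
\[
I'(t)=\int_{\partial D_2}\langle\nabla R,\mathbf n\rangle\,dA_t+\int_{D_2}\Big(2|\Ric|^2-R(R+\delta)\Big)\,d\vol_t ,
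\]
where $\mathbf n$ and $dA_t$ are the outer unit normal and the area element for $g(t)$. By \eqref{eq:power} and \eqref{eq:chart}, the $g(t)$-area of $\partial D_2$ is at most $Ct^{-(n-1)\lambda}\le Ct^{-1/8}$. Since $|\nabla R|\le t^{-3/2}$, the boundary term is at least $-Ct^{-13/8}$. Also $R\le n\lambda/t\le 3/(4t)$ and $R+\delta\ge0$, so
\[
\int_{D_2}R(R+\delta)\,d\vol_t\le\frac3{4t}\,I(t).
\]
It follows that
\[
\big(t^{3/4}I(t)\big)'\ge 2t^{3/4}\int_{D_2}|\Ric|^2\,d\vol_t-Ct^{-7/8}.
\]
We integrate over $[t_0,1]$ and let $t_0\to0$. Since $I(t_0)\ge0$, and $I(1)\le C$ by \eqref{eq:curv} and \eqref{eq:chart}, we find
\[
\int_0^1t^{3/4}\int_{D_2}|\Ric|^2\,d\vol_t\,dt\le C .
\]
By \eqref{eq:chart} and \eqref{eq:scalar}, $dy\le e^{n\lambda}d\vol_1\le e^{n\lambda+\delta}d\vol_t$ for all $t\le1$. Hence
\begin{equation}\label{eq:F}
\int_{D_2}F\,dy\le C .
\end{equation}

\noindent\emph{Step 2: $F$ controls $u$ pointwise.}
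Fix $y\in D_2$ and $s\in(0,1]$. Using the Cauchy--Schwarz inequality on $[0,s]$ and the bound $|\Ric|\le\lambda/t$ on $[s,1]$, we obtain
\[
u\le\lambda+F^{1/2}\Big(\int_0^st^{-3/4}\,dt\Big)^{1/2}+\lambda\log\frac1s
=\lambda+2s^{1/8}F^{1/2}+\lambda\log\frac1s
\]
at $y$. The choice $s=\lambda^8(1+F(y))^{-4}$ gives
\[
u\le3\lambda+4\lambda\log\frac{1+F}{\lambda^2},
\qquad\text{that is,}\qquad
\exp\Big(\frac u{4\lambda}\Big)\le e^{3/4}\,\frac{1+F}{\lambda^2}.
\]
Averaging over $D_2$ and applying \eqref{eq:F} finishes the proof.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\e\le1/2$. Let $\eta=\e/4$, and take $\lambda$ so small that Proposition~\ref{prop:dist} applies and
\[
\lambda\le\eta,\qquad C_0\sqrt\lambda\le\eta,\qquad 2\lambda\le1-\alpha .
\]
Then $e^\lambda(1+\eta)\le1+\e$ and $e^{-\lambda}(1-\eta)\ge1-\e$. One further restriction on $\lambda$ is made in Step 3. Let $\phi$ be the chart \eqref{eq:chart} at $(x,1)$.

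\smallskip
\noindent\emph{Step 1: the map $\psi$.}
By \eqref{eq:balls}, \eqref{eq:hamilton} and Proposition~\ref{prop:dist}, all with $t=1$,
\[
\phi(D_{1-\e})\subset B_1(x,1-\eta)\subset B_0(x,1)\subset B_1(x,1+\eta)\subset\phi(D_{1+\e}).
\]
So the restriction $\psi$ of $\phi^{-1}$ to $B_0(x,1)=B_g(x,1)$ is a diffeomorphism onto an open set $U$ with $D_{1-\e}\subset U\subset D_{1+\e}$, and $\psi(x)=0$.

\smallskip
\noindent\emph{Step 2: the bi-H\"older estimate.}
Let $y,z\in B_0(x,1)$ be distinct. Put $d=d_0(y,z)<2$, $r=\min\{d,1\}$ and $t=r^2$. Then $\sqrt t\le d\le2\sqrt t$, so Proposition~\ref{prop:dist} gives
\[
(1-\eta)d\le d_t(y,z)\le(1+\eta)d .
\]
By \eqref{eq:power} we have $r^{2\lambda}d_t\le d_1\le r^{-2\lambda}d_t$. Combining these with \eqref{eq:bilip} at time $1$ yields
\[
(1-\e)\,r^{2\lambda}d\le|\psi(y)-\psi(z)|\le(1+\e)\,r^{-2\lambda}d .
\]
Since $2\lambda\le1-\alpha\le1/\alpha-1$, this implies \eqref{eq:holder}.

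\smallskip
\noindent\emph{Step 3: the $W^{1,p}$ estimates.}
Identify $B_0(x,1)$ with $U\subset D_2$ by $\psi$, and set $q=2p+n$. By \eqref{eq:u}, we have $d\vol_g\le e^{nu}dy$, and $|g-\euc|\le\sqrt n\,(e^{2u}-1)$ in the norm of either metric. As $u\ge0$ and $p\ge1$,
\[
(e^{2u}-1)^pe^{nu}\le(e^{2pu}-1)e^{nu}\le e^{qu}-1 .
\]
Hence the integrals of $|g-\euc|^p$ over $U$ against $dy$ and against $d\vol_g$ are both at most $n^{p/2}\int_{D_2}(e^{qu}-1)\,dy$. The total masses are bounded below, since $|U|\ge2^{-n}\omega_n$ and, by \eqref{eq:scalar} and \eqref{eq:chart}, $\vol_g(U)\ge e^{-n\lambda-\delta}|U|$. Once $4q\lambda\le1$, Jensen's inequality and Proposition~\ref{prop:exp} therefore bound both averages in \eqref{eq:w1p} by
\[
Cn^{p/2}\Big(\fint_{D_2}e^{qu}\,dy-1\Big)\le Cn^{p/2}\Big(\big(C\lambda^{-2}\big)^{4q\lambda}-1\Big).
\]
The right side tends to $0$ as $\lambda\to0$, so it is at most $\e$ when $\lambda$ is small in terms of $n$, $\e$ and $p$. Thus $\lambda$, and with it $\delta$, can be chosen to depend only on $n,\e,\alpha,p$.
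\end{proof}

\end{document}
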